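\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\bt}{bot}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Kc}{\mathcal K}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ff}{\mathfrak f}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title{Koszul and Cohen--Macaulay polyomino ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be the algebra defined by the inner $2$-minors of an arbitrary collection of cells. We prove that three conditions are equivalent: (i) $R$ is Cohen--Macaulay; (ii) the codimension of $R$ is the number of cells; (iii) the $h$-polynomial of $R$ is the switching rook polynomial. They imply that $R$ is Koszul. This covers all prime polyominoes and proves the rook polynomial conjecture for simple polyominoes. We also construct polyominoes for which all four properties fail, and a Koszul collection of cells without a quadratic Gr\"obner basis.
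\end{abstract}

\section{Introduction}

Let $K$ be a field. A standard graded $K$-algebra $R=S/I$ is called Koszul when the minimal free $R$-resolution of $K$ is linear. The property lies between two more elementary ones:
\begin{center}
quadratic Gr\"obner basis $\Longrightarrow$ Koszul $\Longrightarrow$ quadratic relations;
\end{center}
see the survey \cite{CDR}. Ideals generated by sets of $2$-minors of a generic matrix are a natural place to ask where exactly it lies.

For two such families the answer is known. Baskoroputro, Ene and Ion \cite{BEI} showed that the binomial edge ideal of a pair of connected graphs, each with at least three vertices, defines a Koszul algebra only if it has a quadratic Gr\"obner basis. LaClair, Mastroeni, McCullough and Peeva \cite{LMMP} classified the Koszul binomial edge ideals of single graphs. This paper concerns a third family, introduced by Qureshi \cite{Q}.

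A \emph{cell} is a unit square with corners in $\ZZ^2$. Let $\Pc$ be a finite nonempty collection of cells, with vertex set $V$. It is a \emph{polyomino} if it is connected through common edges, and a polyomino is \emph{simple} if it has no holes. An \emph{inner interval} is a rectangle which is a union of cells of $\Pc$. The ideal $I_\Pc$ of $S=K[x_v:v\in V]$ is generated by the minors
\[
x_{(a,c)}x_{(b,d)}-x_{(a,d)}x_{(b,c)},\qquad [a,b]\times[c,d]\ \text{ an inner interval},
\]
and $K[\Pc]=S/I_\Pc$.

If $\Pc$ is a simple polyomino, then $K[\Pc]$ is a Koszul Cohen--Macaulay domain \cite{HS,QSS}. In the presence of holes $I_\Pc$ need not be prime \cite{MRR}. The Koszul and Cohen--Macaulay properties have then been obtained for particular shapes, as a rule from Gr\"obner bases; see for instance \cite{CNU,WG}. Even the height has been unclear. One has $\height I_\Pc\le|\Pc|$, with equality if $I_\Pc$ is unmixed \cite{HHM}, and equality has been expected in general.

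The Hilbert series has a conjectural description by rooks. Place rooks on cells of $\Pc$. Two of them \emph{attack} each other if they lie in a common inner interval of height one or of width one. A \emph{switch} moves two rooks from opposite corner cells of an inner interval to the other two corner cells. Let $\tilde r_k$ be the number of placements of $k$ non-attacking rooks, counted up to switches. The \emph{switching rook polynomial} is $\tilde r_\Pc(t)=\sum_k\tilde r_kt^k$. Following the case of simple thin polyominoes \cite{RR}, Qureshi, Rinaldo and Romeo \cite{QRR} conjectured that $\tilde r_\Pc$ is the $h$-polynomial of $K[\Pc]$ for every simple polyomino, and proved this for parallelogram polyominoes. The conjecture was extended to all polyominoes in \cite{JN} and to all collections of cells in \cite{NQR}. To our knowledge it has so far been proved only for special classes.

\medskip

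We show that these problems are governed by a single inequality. By Theorem~\ref{main}, for every collection of cells and every field, the following are equivalent:
\begin{itemize}
\item $K[\Pc]$ is Cohen--Macaulay;
\item $\height I_\Pc=|\Pc|$, which is a purely combinatorial condition;
\item the $h$-polynomial of $K[\Pc]$ is $\tilde r_\Pc(t)$.
\end{itemize}
Moreover, they imply that $K[\Pc]$ is Koszul. In particular, all four properties hold whenever $I_\Pc$ is prime, and the conjecture of \cite{QRR} is true. On the other hand, there are polyominoes for which $|\Pc|-\height I_\Pc$ is arbitrarily large and $K[\Pc]$ is not Koszul (Theorem~\ref{counter}). So the two extended conjectures are false. In contrast with \cite{BEI}, the Koszul property here cannot always be explained by a quadratic Gr\"obner basis (Proposition~\ref{noGB}). We do not decide whether Koszul implies Cohen--Macaulay.

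In Section~\ref{one} we build a quiver from the maximal inner intervals and present $K[\Pc]$ as a quotient of its algebra of flows. In Section~\ref{two} we resolve this quotient by maximal Cohen--Macaulay modules, in the spirit of the geometric technique of Kempf and Weyman \cite{W}, and deduce the main theorem. The examples come at the end of that section.

\section{A quiver attached to a collection of cells}\label{one}

A \emph{box} is a subset $N=X(N)\times Y(N)$ of the union of the cells, where $X(N)$ and $Y(N)$ are closed intervals with integer ends, possibly single points. It is \emph{wide} if $X(N)$ cannot be enlarged, and \emph{tall} if $Y(N)$ cannot be enlarged. The following remark is immediate.
\begin{itemize}
\item[$(*)$] If $N$ is wide and a box $M$ with $Y(M)\supseteq Y(N)$ meets $N$, then $X(M)\subseteq X(N)$.
\end{itemize}
Interchanging the coordinates turns each statement in this section into a \emph{dual} one.

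A \emph{row} is a wide box for which $Y$ is a point, and a \emph{column} is a tall box for which $X$ is a point. A \emph{block} is a maximal inner interval; it is wide and tall. Rows, blocks and columns are called \emph{nodes}. We order them by
\[
N\ge N'\iff X(N)\supseteq X(N')\ \text{ and }\ Y(N)\subseteq Y(N').
\]
Duality reverses this order. By $(*)$, a row lies above every node that it meets, and a column lies below every node that it meets. The rows are the maximal nodes and the columns are the minimal ones.

A \emph{horizontal strip} is a wide inner interval of height one, and a \emph{vertical strip} is a tall one of width one. For a horizontal strip $U$, let $[U]$ be the block containing $U$ with $X([U])=X(U)$. For a vertical strip, $[U]$ is defined dually. Let $m_N$ and $n_N$ be the numbers of horizontal and vertical strips $U$ with $[U]=N$. Both are zero unless $N$ is a block.

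\begin{Lemma}\label{meet}
Two nodes $N,N'$ which intersect have a greatest lower bound $N\wedge N'$ and a least upper bound $N\vee N'$. One has $Y(N\vee N')=Y(N)\cap Y(N')$.
\end{Lemma}

\begin{proof}
We may assume that $N$ and $N'$ are incomparable, hence blocks. Put $X=X(N)\cap X(N')$ and enlarge $X\times(Y(N)\cup Y(N'))$ vertically to a tall box $M$. If $X$ is a point, then $M$ is a column. Otherwise $M$ is a block, since each end of $X$ is an end beyond which $N$ or $N'$ cannot be extended. A node below $N$ and $N'$ is tall, so it lies below $M$ by the dual of $(*)$. Thus $M=N\wedge N'$. The rest is dual.
\end{proof}

Our quiver has an arrow $N\to N'$ whenever $N$ covers $N'$; we then call $N'$ a \emph{child} of $N$. A \emph{face} is a pair $N>N'$ such that the open interval $\{M:N>M>N'\}$ has a disconnected comparability graph. We call $N$ its \emph{top} and $N'$ its \emph{bottom}. This notion is self-dual. Write $\out(N)$ and $\inn(N)$ for the numbers of arrows leaving and entering $N$. Write $\tp(N)$ and $\bt(N)$ for the numbers of faces with top $N$ and with bottom $N$.

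\begin{Lemma}\label{count}
Let $N$ be a row or a block.
\begin{itemize}
\item[(a)] The faces with top $N$ correspond bijectively to the pairs $\{N_1,N_2\}$ of distinct children of $N$ which intersect. The bottom is $N_1\wedge N_2$, and the open interval has two components, with largest elements $N_1$ and $N_2$.
\item[(b)] $\out(N)-\tp(N)=1+n_N$.
\end{itemize}
Dually, $\inn(N)-\bt(N)=1+m_N$ if $N$ is a block or a column.
\end{Lemma}

\begin{proof}
Two children $N_1,N_2$ intersect if and only if $X(N_1)$ and $X(N_2)$ do. Children are tall, so by the dual of $(*)$ these intervals are never nested. If the children intersect, then they are blocks and $N_1\vee N_2=N$. Hence $Y(N_1)\cap Y(N_2)=Y(N)$. Neither $Y(N_i)$ equals $Y(N)$, because $N_i$ is wide. So one of them extends $Y(N)$ upwards only and the other downwards only. Consequently no point lies in the intervals $X(N_i)$ of three children.

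(a) Let $N'<N$ and suppose that $N'$ is not a child. At most two children lie above $N'$. If there is one, it is the largest element of the open interval. If there are two, the open interval is the union of the sets $\{M:N_i\ge M>N'\}$ for $i=1,2$. It is disconnected exactly when these sets are disjoint, that is, when $N'=N_1\wedge N_2$.

(b) Each integer point of $X(N)$ lies in the interval of some child, since it gives a column below $N$. List the children from left to right. Only consecutive ones can intersect. By (a), $\out(N)-\tp(N)-1$ is therefore the number of unit intervals $J\subseteq X(N)$, with integer ends, contained in the interval of no child. Let $U$ be the vertical strip containing $J\times Y(N)$. By $(*)$, the node $[U]$ is the least among the nodes $M\le N$ with $J\subseteq X(M)$. So $J$ is counted if and only if $[U]=N$.
\end{proof}

Let $s$ be the number of faces, and let $d$ be the number of arrows minus the number of blocks. Summing (b) shows that $d-s$ is the number of rows plus the number of vertical strips. A row has one more vertex than unit edges, and a vertical strip has one more horizontal unit edge than cells. Hence
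\begin{equation}\label{dim}
d-s=|V|-|\Pc|.
\end{equation}

Let $A$ be the polynomial ring over $K$ with one variable for each arrow. We identify a directed path with the product of its arrows. For each face choose two paths from its top to its bottom, one through each component of the open interval, and call them its \emph{sides}. Let $\ff\subset A$ be generated by the $s$ differences of sides.

We grade $A$ by $\ZZ^{\text{nodes}}$, giving $N\to N'$ the degree $e_N-e_{N'}$. For a graded module $M$ and $\delta\in\ZZ^{\text{blocks}}$, let $M_{[\delta]}$ be the sum of the components whose degree restricts to $\delta$ on the blocks. The sum of the row coordinates defines a $\ZZ$-grading, which we call \emph{standard}. The ring $B=A_{[0]}$ is spanned by the integer flows from rows to columns. It is generated by the paths from rows to columns, and these have standard degree one.

Fix nodes $N_1,\dots,N_k$ and $N'_1,\dots,N'_k$, with repetitions allowed. A \emph{matching} is a permutation $\tau$ with $N_i\ge N'_{\tau(i)}$ for all $i$. A \emph{swap} interchanges $\tau(i)$ and $\tau(j)$. It is allowed if there is a node $M$ with $N_i,N_j\ge M\ge N'_{\tau(i)},N'_{\tau(j)}$.

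\begin{Lemma}\label{basis}
Paths with the same ends are congruent modulo $\ff$. The component of $A/\ff$ of degree $\sum e_{N_i}-\sum e_{N'_i}$ has a basis indexed by the matchings up to swaps. The element belonging to $\tau$ is a product of paths from $N_i$ to $N'_{\tau(i)}$, $i=1,\dots,k$.
\end{Lemma}

\begin{proof}
For paths from $N$ to $N'$ we use induction on the size of the interval between these nodes. The only case to consider is that of two paths starting with different children $N_1,N_2$. Then $M=N_1\wedge N_2\ge N'$. By induction we may replace the paths by the two sides of the face $(N,M)$, each followed by the same path from $M$ to $N'$. These are congruent.

A basis of $A/\ff$ is given by the classes of monomials under the moves which replace one side of a face by the other. For each $i$, attach a new source with an arrow to $N_i$ and a new sink with an arrow from $N'_i$. A monomial of the given degree, together with the new arrows, is an integer flow. It decomposes into $k$ paths from sources to sinks, and so yields a matching. Any path dividing the monomial can be extended to a member of such a decomposition. Thus a move does not change the matching of a suitable decomposition.

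Two decompositions of one flow give matchings related by swaps. Indeed, let $p$ and $p'$ be their members starting at the same source, and suppose that they separate at $M$. Some member $p''$ of the second decomposition leaves $M$ by the same arrow as $p$. Exchanging the parts of $p'$ and $p''$ after $M$ is a swap, and it lengthens the common initial segment. Eventually $p'=p$; remove this path and use induction.

Conversely, a swap does not change the element of $A/\ff$, because both paths may be routed through $M$.
\end{proof}

For sets $H$ of horizontal strips and $T$ of vertical strips, put
\[
\delta(H,T)=\sum_{U\in H}e_{[U]}-\sum_{U\in T}e_{[U]}.
\]

\begin{Theorem}\label{model}
{\rm (a)} $K[\Pc]\cong(A/\ff)_{[0]}$ as standard graded algebras.

{\rm (b)} The component of $A/\ff$ of degree $\delta(H,T)$ has dimension equal to the number of switching classes of non-attacking placements which occupy exactly the strips in $H$ and $T$.
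\end{Theorem}

\begin{proof}
(a) Send $x_v$ to a path from the row of $v$ to the column of $v$, and apply Lemma~\ref{basis} with rows $N_i$ and columns $N'_i$. A matching determines a monomial of $S$. Swaps at rows and columns only renumber equal nodes. Two distinct rows and two distinct columns meet a common block if and only if they cut out an inner interval. So the remaining swaps are exactly the relations given by the generators of $I_\Pc$.

(b) Both numbers vanish unless $|H|=|T|$. Let $U$ be a horizontal strip, $U'$ a vertical strip and $M$ a block. By $(*)$ and its dual, $[U]\ge M$ if and only if $U$ and $M$ share a cell, and likewise for $M\ge[U']$. Also $[U]\ge[U']$ if and only if $U$ and $U'$ share a cell. Hence matchings are the placements in question. A swap is allowed precisely when the two rooks lie in a common block, so swaps are switches.
\end{proof}

\section{Koszul and Cohen--Macaulay collections of cells}\label{two}

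As usual, call $Z\subseteq V$ \emph{admissible} if, for every inner interval, $Z$ contains one of its diagonal corners exactly when it contains one of its anti-diagonal corners. Each generating minor gives a vector in $\ZZ^V$, the difference of the exponents of its terms. Let $\Lambda_Z$ be the lattice spanned by the vectors of the inner intervals with no corner in $Z$.

\begin{Theorem}\label{main}
For a collection of cells $\Pc$ the following are equivalent:
\begin{itemize}
\item[(i)] $K[\Pc]$ is Cohen--Macaulay;
\item[(ii)] all minimal primes of $I_\Pc$ have the same height;
\item[(iii)] $\height I_\Pc=|\Pc|$;
\item[(iv)] $|Z|+\rank\Lambda_Z\ge|\Pc|$ for every admissible set $Z$;
\item[(v)] the $h$-polynomial of $K[\Pc]$ is $\tilde r_\Pc(t)$.
\end{itemize}
If they hold, then $K[\Pc]$ is Koszul, and its regularity over $S$ is the largest number of non-attacking rooks on $\Pc$.
\end{Theorem}

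Over the algebraic closure of $K$, divide the zero set of $I_\Pc$ into strata according to the set $Z$ of vanishing coordinates. A stratum is nonempty if and only if $Z$ is admissible. It is then a subgroup of a torus and has codimension $|Z|+\rank\Lambda_Z$ in the ambient space. The vectors of the cells form a basis of $\Lambda_\emptyset$, so the open stratum has codimension $|\Pc|$. This gives (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Leftrightarrow$(iv). The coefficient of $t$ in the $h$-polynomial is $\height I_\Pc$, while $\tilde r_1=|\Pc|$. Hence (v)$\Rightarrow$(iii).

It remains to show that (iii) implies (i), the Koszul property, and (v). The statement on regularity then follows, since the regularity of a Cohen--Macaulay algebra is the degree of its $h$-polynomial.

\subsection*{Proof of (iii)$\Rightarrow$(i)}

The modules $A_{[\delta]}$ are finitely generated over $B$. Let $\mm$ be the graded maximal ideal of $B$. For a single block, the next lemma is the computation of Goto and Watanabe for Segre products \cite{GW}.

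\begin{Lemma}\label{mcm}
If $-\out(Q)<\delta_Q<\inn(Q)$ for all blocks $Q$, then $H^i_\mm(A_{[\delta]})=0$ for $i\ne d$.
\end{Lemma}

\begin{proof}
For a block $Q$, let $C_Q$ be the \v Cech complex of the punctured affine space whose coordinates are the arrows leaving $Q$. Its cohomology has a basis of Laurent monomials of two kinds. Those with all exponents $\ge0$ lie in degree $0$, and those with all exponents $<0$ lie in degree $\out(Q)-1$. Let $A'$ be the polynomial ring in the $\rho$ arrows leaving rows, and put $C=A'\otimes\bigotimes_QC_Q$. By the K\"unneth formula, the cohomology of $C$ has a basis of Laurent monomials, for each of which every block is either \emph{nonnegative} or \emph{negative}.

Consider such a monomial in $H(C)_{[\delta]}$. If it had a negative block, take a maximal one, $Q$. All arrows entering $Q$ have exponent $\ge0$, so $\delta_Q\le-\out(Q)$, a contradiction. Therefore $A_{[\delta]}\to C_{[\delta]}$ is a quasi-isomorphism.

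Let $\mathfrak r\subset A$ be generated by the arrows leaving rows. Each term of $C$ is a direct sum of localizations of $A$ in which at least one arrow leaving each block is inverted. In such a localization $\mm$ and $\mathfrak r$ generate the same ideal, because an arrow leaving a row can be continued to a column along inverted arrows. So $H^i_\mm(A_{[\delta]})$ is the part of degree $[\delta]$ of the hypercohomology $H^i_{\mathfrak r}(C)$.

The latter has a basis of Laurent monomials as before, except that the arrows leaving rows now have negative exponents, and the cohomological degree is raised by $\rho$. If a monomial of degree $[\delta]$ had a nonnegative block, take a maximal one, $Q$. All arrows entering $Q$ have exponent $<0$, so $\delta_Q\ge\inn(Q)$, again a contradiction. Thus every block is negative, and $i=\rho+\sum_Q(\out(Q)-1)=d$.
\end{proof}

In particular, $B$ is a Cohen--Macaulay domain of dimension $d$, and the modules in the lemma are maximal Cohen--Macaulay or zero.

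Let $\Kc$ be the Koszul complex over $A$ on the $s$ generators of $\ff$. It has a basis $\varepsilon_F$ indexed by sets $F$ of faces. The degree of $\varepsilon_F$, denoted $\deg F$, is the sum of $e_N-e_{N'}$ over the faces $(N,N')\in F$. Thus
\[
(\Kc_i)_{[\delta]}=\bigoplus_{|F|=i}A_{[\delta-\deg F]}\,\varepsilon_F ,
\]
where $\deg F$ is restricted to the blocks.

\begin{Lemma}\label{acyclic}
If $-n_Q\le\delta_Q\le m_Q$ for all blocks $Q$, then the terms of $\Kc_{[\delta]}$ are maximal Cohen--Macaulay $B$-modules or zero. If moreover {\rm (iii)} holds, then $H_i(\Kc_{[\delta]})=0$ for $i>0$.
\end{Lemma}

\begin{proof}
The $Q$-coordinate of $\delta-\deg F$ lies between $-n_Q-\tp(Q)$ and $m_Q+\bt(Q)$. By Lemma~\ref{count} these numbers are $1-\out(Q)$ and $\inn(Q)-1$, so Lemma~\ref{mcm} applies.

The homology of $\Kc$ is annihilated by $\ff$. By Theorem~\ref{model}, the homology of $\Kc_{[\delta]}$ is therefore a module over $K[\Pc]$. This ring has dimension $d-s$ by (iii) and \eqref{dim}. Suppose that the higher homology is nonzero, and let $\mathfrak p\subset B$ be minimal in its support. Then $\height\mathfrak p\ge s$. After localizing at $\mathfrak p$, we have a complex of length at most $s$, whose terms have depth at least $s$ and whose higher homology has finite length. By the acyclicity lemma of Peskine and Szpiro \cite{PS}, such a complex has no higher homology. This is a contradiction.
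\end{proof}

Assume (iii) from now on. Then $\Kc_{[0]}$ is a resolution of $K[\Pc]$ of length at most $s$ by modules of depth $d$. Hence $\depth K[\Pc]\ge d-s=\dim K[\Pc]$, which proves (i).

\subsection*{Proof of the Koszul property}

We use three known facts.
\begin{itemize}
\item[(K1)] The cone of nonnegative flows in a finite acyclic quiver has a regular unimodular flag triangulation whose rays are the paths from sources to sinks \cite{DKK}. So the algebra generated by these paths has a quadratic Gr\"obner basis and is Koszul. This applies to $B$.
\item[(K2)] An algebra retract of a Koszul algebra has a linear resolution over it \cite[Proposition 1.4]{OHH}.
\item[(K3)] If $R$ is a graded quotient of a Koszul algebra $B$ and $\reg_BR\le1$, then $R$ is Koszul \cite[Theorem 2]{CDR}.
\end{itemize}
Recall also that an exact complex $\cdots\to M_1\to M_0\to M\to0$ gives $\reg_BM\le\sup_i(\reg_BM_i-i)$. Applying this to $\Kc_{[0]}$, we see that the following lemma yields $\reg_BK[\Pc]\le0$. By (K3), this is enough. The induction in its proof is that of Blum \cite{B}.

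\begin{Lemma}
In the standard grading, $\reg_B\bigl(A_{[-\deg F]}\,\varepsilon_F\bigr)\le|F|$.
\end{Lemma}

\begin{proof}
Enlarge the quiver as follows. For each face in $F$ whose top is a block, add an arrow from that block to a new sink. For each face in $F$ whose bottom is a block, add an arrow from a new source to that block. Let $a$ and $b$ be the numbers of arrows of these two kinds. The path algebra $D$ of (K1) for the enlarged quiver is Koszul. It has an extra $\mathbb N^{a+b}$-grading by the exponents of the new arrows, with components $D_{(\gamma)}$, and $D_{(0)}=B$ is a retract of $D$.

We claim that $\reg_BD_{(\gamma)}\le|\gamma|$. Let $\gamma\neq0$, and take the part of extra degree $\gamma$ in the minimal $D$-resolution of $B$. By (K2) we obtain an exact complex
\[
\cdots\to E_2\to E_1\to D_{(\gamma)}\to0,
\]
in which $E_h$ is a sum of modules $D_{(\gamma-\eta)}(-h)$ with $\eta\ne0$. By induction on $|\gamma|$ we have $\reg_BE_h\le|\gamma|-1+h$, and the claim follows.

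Multiplication by all new arrows identifies $A_{[-\deg F]}$ with $D_{(1,\dots,1)}$. A monomial $u$ of standard degree $j$ becomes a product of $j+b$ paths, while $u\varepsilon_F$ has standard degree $j+|F|-a$. The regularity in question is thus at most $(a+b)-b+|F|-a=|F|$.
\end{proof}

\subsection*{Proof of (iii)$\Rightarrow$(v)}

We write both sides as integrals and compare them by a M\"obius transformation. Choose radii $2<\rho_Q<3$ for the blocks, with $\rho_Q>\rho_{Q'}$ whenever $Q>Q'$. Let $t\ne0$ be small. Introduce a variable $z_Q$ for each block, and set $z_N=1/t$ for rows and $z_N=1$ for columns. The resolution $\Kc_{[0]}$ shows that the Hilbert series of $K[\Pc]$ is
\[
H(t)=\oint_{|z_Q|=\rho_Q}\frac{\prod_{(N,N')}(1-z_{N'}/z_N)}{\prod_{N\to N'}(1-z_{N'}/z_N)}\prod_Q\frac{dz_Q}{2\pi i\,z_Q},
\]
where $(N,N')$ runs over the faces and $N\to N'$ over the arrows. Let $r$ be the number of rows. By Lemma~\ref{count}(b),
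\begin{equation}\label{int}
H(t)=t^{-r}\oint\frac{\prod_{(N,N')}(z_N-z_{N'})}{\prod_{N\to N'}(z_N-z_{N'})}\prod_Q\frac{z_Q^{n_Q}\,dz_Q}{2\pi i}.
\end{equation}

The only poles lie along $z_Q=z_{Q'}$ for $Q>Q'$, along $z_Q=1$, and along $z_Q=1/t$. We may therefore move the common centre of the circles from $0$ to $1$. We may then deform them to the images of the circles $|w_Q|=\rho_Q$ under
\[
z_Q=\frac{1+w_Q}{1+tw_Q}.
\]
Put $w_N=0$ for columns. If neither $N$ nor $N'$ is a row, then
\[
z_N-z_{N'}=\frac{(1-t)(w_N-w_{N'})}{(1+tw_N)(1+tw_{N'})},\qquad
\frac1t-z_{N'}=\frac{1-t}{t(1+tw_{N'})},
\]
and $dz_Q=(1-t)(1+tw_Q)^{-2}dw_Q$.

Substitute in \eqref{int} and use Lemma~\ref{count}. Each row contributes a factor $t$, which cancels $t^{-r}$. The exponent of $1-t$ is $s-d$. The exponent of $1+tw_Q$ is
\[
\out(Q)-\tp(Q)+\inn(Q)-\bt(Q)-n_Q-2=m_Q.
\]
Finally, extracting $w_Q$ from all differences $w_Q-w_{N'}$ gives $w_Q^{-1-n_Q}$. We obtain
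\begin{equation}\label{ct}
(1-t)^{d-s}H(t)=\oint\Phi(w)\prod_Q(1+tw_Q)^{m_Q}(1+w_Q^{-1})^{n_Q}\frac{dw_Q}{2\pi i\,w_Q},
\end{equation}
where
\[
\Phi(w)=\frac{\prod_{(Q,Q')}(1-w_{Q'}/w_Q)}{\prod_{Q\to Q'}(1-w_{Q'}/w_Q)}
\]
involves only the faces and arrows with both ends at blocks.

The right side of \eqref{ct} is the sum, over all sets $H$ of horizontal strips and $T$ of vertical strips, of $t^{|H|}$ times the coefficient of $w^{-\delta(H,T)}$ in $\Phi$. The degree $\delta=\delta(H,T)$ vanishes on rows and columns. So the component $\Kc_\delta$ involves no arrow or face ending at a row or a column, and its Euler characteristic is this coefficient.

Now $-n_Q\le\delta_Q\le m_Q$, and $\Kc_\delta$ is a direct summand of $\Kc_{[\delta]}$. By Lemma~\ref{acyclic}, its Euler characteristic equals $\dim_K(A/\ff)_\delta$. By Theorem~\ref{model}(b), the right side of \eqref{ct} is $\tilde r_\Pc(t)$. Since $d-s=\dim K[\Pc]$, this proves (v) and completes the proof of Theorem~\ref{main}. \qed

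\medskip

Prime ideals satisfy (ii), and simple polyominoes are prime \cite{HS,QSS}. This gives the following corollary.

\begin{Corollary}
If $I_\Pc$ is prime, in particular if $\Pc$ is a simple polyomino, then $K[\Pc]$ is Koszul and Cohen--Macaulay, with Hilbert series $\tilde r_\Pc(t)/(1-t)^{|V|-|\Pc|}$.
\end{Corollary}

The conditions of Theorem~\ref{main} can fail. Write $C(i,j)=[i,i+1]\times[j,j+1]$. For $n\ge2$, let $\Pc_n$ be obtained from the square $[0,n+2]^2$ by removing its four corner cells, the cell $C(1,n)$, and the cells $C(i,i-1)$ for $2\le i\le n$. See Figure~\ref{fig}.

\begin{figure}[hbt]
\centering
\begin{tikzpicture}[scale=0.5]
\foreach \x/\y in {1/0,2/0,0/1,1/1,3/1,0/2,2/2,3/2,1/3,2/3}
 \draw[fill=gray!30] (\x,\y) rectangle ++(1,1);
\foreach \x in {1,2,3} \foreach \y in {1,2,3} \fill (\x,\y) circle (4pt);
\node at (2,-1.2) {$\Pc_2$};
\begin{scope}[xshift=7cm]
\foreach \x/\y in {1/0,2/0,3/0,0/1,1/1,3/1,4/1,0/2,1/2,2/2,4/2,0/3,2/3,3/3,4/3,1/4,2/4,3/4}
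 \draw[fill=gray!30] (\x,\y) rectangle ++(1,1);
\foreach \x in {1,2,3,4} \foreach \y in {1,2,3,4} \fill (\x,\y) circle (4pt);
\node at (2.5,-1.2) {$\Pc_3$};
\end{scope}
\begin{scope}[xshift=18cm,yshift=2cm]
\foreach \x/\y in {0/0,1/1,2/-1,2/0,0/-2,1/-2,-1/-1,-1/1,-2/0,-3/1,-3/2,-2/3,-1/3,0/2}
 \draw[fill=gray!30] (\x,\y) rectangle ++(1,1);
\node at (0,-3.2) {$\mathcal E$};
\end{scope}
\end{tikzpicture}
\caption{The examples. The dots mark the set $Z$.}\label{fig}
\end{figure}

\begin{Theorem}\label{counter}
For $n\ge2$ one has $\height I_{\Pc_n}\le|\Pc_n|-(n-1)$. Hence $K[\Pc_n]$ is not Cohen--Macaulay, and its $h$-polynomial is not $\tilde r_{\Pc_n}$. It is not Koszul either. For $n\ge3$, the collection $\Pc_n$ is a polyomino.
\end{Theorem}

\begin{proof}
Let $n\ge3$. The cells $C(i,j)$ of $\Pc_n$ with $1\le i\le j\le n$ form a connected set, which is adjacent to all four borders. Every other cell off the borders is joined vertically to the lower border. So $\Pc_n$ is a polyomino.

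For any $n\ge2$, let $Z=\{1,\dots,n+1\}^2$. An inner interval contains no corner cell, so one of its two projections lies in $[1,n+1]$. The other projection is not all of $[0,n+2]$, because each line of cells of $[1,n+1]^2$ contains a removed cell. Thus two adjacent corners of the interval lie in $Z$, and $I_{\Pc_n}\subseteq(x_v:v\in Z)$. Since $|Z|=(n+1)^2$ and $|\Pc_n|=n^2+3n$, the bound follows.

Keep the variables $x_{(i,j)}$ with $i\in\{0,1,2,n+1,n+2\}$ and $j\in\{0,1,n,n+1,n+2\}$, and set the others to zero. This exhibits $K[\Pc_2]$ as an algebra retract of $K[\Pc_n]$. Retracts of Koszul algebras are Koszul \cite{OHH}, so we may assume $n=2$. The first syzygies of the defining ideal of a Koszul algebra are generated in degrees at most $4$ \cite{ACI}. We show that this fails for $\Pc_2$.

The line $i+j=4$ divides $\Pc_2$ into an upper part $W$ and its mirror image $W'$. They share only the variables $y_i=x_{(i,4-i)}$, $i=1,2,3$, and $I_{\Pc_2}=I_W+I_{W'}$. Put $p_i=x_{(i,4)}$, $q_j=x_{(4,j)}$ and $\mu_i=p_iq_{4-i}$. Let $\mu'_i$ be the mirror image of $\mu_i$.

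Let $(g_f)$ be a syzygy of the generating minors $f$, and let $G$ be the sum of the terms $g_ff$ belonging to $W$. Then $-G$ is the corresponding sum for $W'$. Every minor is homogeneous of positive degree in the variables indexed by $Z$. Hence the part of $G$ which is linear in these variables has the form $\alpha_1y_1+\alpha_2y_2+\alpha_3y_3$, with $\alpha_i\in S/(x_v:v\in Z)$. The map $(g_f)\mapsto\alpha$ is $S$-linear.

The substitution $x_{(i,j)}\mapsto p_iq_j$, for the vertices of $W$ in $Z$, annihilates $I_W$. So $\sum\alpha_i\mu_i=0$, and symmetrically $\sum\alpha_i\mu_i'=0$. The entries of the cross product $\mu\times\mu'$ are coprime quartics, so $\alpha$ is a polynomial multiple of it. Therefore $\alpha=0$ for all syzygies of degree at most $4$, and for all syzygies that they generate.

On the other hand, $\mu_iy_j-\mu_jy_i\in I_W$. Indeed, modulo $I_W$,
\[
p_1q_3y_2\equiv p_1q_2x_{(2,3)}\equiv p_2q_2y_1,\qquad
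p_1q_3y_3\equiv p_1q_1x_{(3,3)}\equiv p_3q_1y_1,
\]
and the remaining case is symmetric to the first. The same holds for $W'$. So the determinant with rows $\mu,\mu',y$ lies in $I_W\cap I_{W'}$. It gives a syzygy with $\alpha=\mu\times\mu'\ne0$.
\end{proof}

In this example the obstruction to the Koszul property comes from the component of excess dimension. We do not know whether such a component always produces one.

\begin{Question}
If $K[\Pc]$ is Koszul, must $\Pc$ satisfy the conditions of Theorem~\ref{main}?
\end{Question}

Our last result shows that the equivalence found in \cite{BEI} for pairs of graphs does not hold for collections of cells. Let $\mathcal E$ consist of the cells of the rectangles
\begin{gather*}
Q_0=[0,1]^2,\qquad Q_1=[1,2]^2,\qquad Q_2=[2,3]\times[-1,1],\\
Q_3=[0,2]\times[-2,-1],\qquad Q_4=[-1,0]^2,
\end{gather*}
and of their images $Q_i'$ under the half-turn about $(0,1)$; see Figure~\ref{fig}. These ten rectangles are the blocks of $\mathcal E$. They meet only in corners, and no three of them meet pairwise.

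\begin{Proposition}\label{noGB}
The algebra $K[\mathcal E]$ is Koszul, but $I_{\mathcal E}$ has no quadratic Gr\"obner basis for any monomial order in the variables $x_v$.
\end{Proposition}

\begin{proof}
Let $Z$ be admissible, and let $Q$ be a block with $|Q|$ cells and $z$ corners in $Z$. Matrices of rank at most one with a given zero pattern have codimension $|Q|+k$ if they are nonzero and have $k$ zero rows and columns in all. The zero matrix has codimension at least $|Q|+3$. In either case the codimension is at least $|Q|+z/2$. Now sum over the blocks. Each shared vertex is a corner of exactly two of them, so we obtain (iv). By Theorem~\ref{main}, $K[\mathcal E]$ is Koszul.

Suppose that there is a quadratic Gr\"obner basis. Distinct inner minors have no monomial in common, so their initial terms generate the initial ideal. Let $x_va-bc$ and $x_va'-b'c'$ be the minors of two whole blocks with a common corner $v$. They cannot both have $x_v$ in the initial term. Otherwise neither monomial of $ab'c'-a'bc\in I_{\mathcal E}$ would lie in the initial ideal: $bc$ and $b'c'$ are not initial terms, and the other quadratic factors are not supported in any block.

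If the minor of $Q_0$ has its diagonal as initial term, then those of $Q_1,Q_2,Q_3,Q_4$ are forced in turn to have the anti-diagonal, diagonal, anti-diagonal and diagonal. Then $Q_0$ and $Q_4$ both use the vertex $(0,0)$, which is impossible. So $Q_0$ has its anti-diagonal as initial term, and by symmetry so does $Q_0'$. Both use the vertex $(0,1)$, a contradiction.
\end{proof}

\end{document}
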